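\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\dd}{{\textup d}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{op}{Open problem}
\numberwithin{equation}{section}

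\begin{document}
\title{Exact controllability of a viscous conservation law\\
by a one-dimensional external force}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a viscous conservation law in a bounded domain of any dimension, with Dirichlet's condition, a given force~$h$, and a control $\xi(t)\varphi(x)$ whose profile is an arbitrary non-zero test function. The flux satisfies a nonlinearity condition, which holds for every non-affine analytic function, and no growth or sign condition. We prove that, for almost every~$h$ in the sense of prevalence, a smooth scalar input~$\xi$ steers any initial state exactly onto any trajectory in finite time. For nearby states, the time can be arbitrarily short. The statement is false for some exceptional~$h$: there may then be a finite bound on the decay rate that any control can produce.
\end{abstract}

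\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
We investigate what a single scalar input can achieve in a viscous conservation law. The results hold in all dimensions, but they are easiest to state on a bounded interval~$I$. Consider the problem
\begin{equation}\label{burgers}
\p_tu+\p_xA(u)-\nu\p_x^2u=h(t,x)+\xi(t)\varphi(x),\quad u\bigr|_{\p I}=0,\quad u(0)=u_0,
\end{equation}
where $\nu>0$, the force~$h$ is bounded, $\varphi\in C_0^\infty(I)$ is a fixed non-zero profile, and~$\xi$ is the control. Let~$\hat u$ be the solution that corresponds to $\xi\equiv0$ and another initial state~$\hat u_0$.

Djurdjevac and Shirikyan~\cite{DS} proved that~$\hat u$ can be exponentially stabilised. They assume that $\varphi\ge0$, that~$h$ is H\"older continuous, and that $A'(u)\operatorname{sgn}u\ge c|u|-C$. They then construct a control for which
\begin{equation}\label{DS-estimate}
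\|u(t)-\hat u(t)\|_{C^{2+\gamma'}}\le Ce^{-\alpha t}\min\bigl\{\|u_0-\hat u_0\|_{L^1}^\theta,1\bigr\},\quad t\ge1,
\end{equation}
with some positive $\alpha,\theta,\gamma'$. It is natural to ask whether the same actuator can produce an arbitrary rate~$\alpha$, or even make $u-\hat u$ vanish in finite time. We show that it can for almost every force, but not for every force.

We understand ``almost every'' in the sense of prevalence~\cite{HSY}. We shall write down an explicit random function~$\zeta(t,x)$, infinitely smooth and periodic in time. A property holds for {\it almost every\/}~$h$ if, for each bounded~$h_0$, it holds with probability one for $h=h_0+\zeta$. Here is the one-dimensional case of Theorem~\ref{t-main}, without the estimates.

\begin{mtheorem}
Let $\varphi\in C_0^\infty(I)$ be non-zero, and let $A\in C^\infty(\R)$ have at each point a non-vanishing derivative of order at least two. Then almost every force~$h$ has the following property. For any $u_0,\hat u_0\in L^\infty(I)$ there are $T>0$ and $\xi\in C_0^\infty(0,T)$ such that the solution of~\eqref{burgers} satisfies
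$$
u(t)=\hat u(t)\quad\text{for } t\ge T.
$$
If $A'(u)\operatorname{sgn}u\ge c|u|-C$, then~$T$ does not depend on~$u_0$ and~$\hat u_0$.
\end{mtheorem}

In particular, for such forces and fluxes, \eqref{DS-estimate} holds with every $\alpha>0$ (Corollary~\ref{c-rapid}). Compared with~\cite{DS}, we drop the sign conditions on~$\varphi$ and~$A'$. On the other hand, we require the flux to be smooth and nonlinear, and we exclude a negligible set of forces. Proposition~\ref{p-sharp} shows that neither the nonlinearity nor the exceptional set can be dispensed with.

Let us describe the earlier work. After~\cite{DS}, Djurdjevac and Rosati~\cite{DR} showed that, for coercive or polynomially growing fluxes, solutions converge to each other exponentially with no control at all; see also~\cite{HS} for the autonomous case. The issue is therefore to do better than the free dynamics. If the control is an arbitrary function supported in a subinterval, or acts on the boundary, exact controllability of Burgers' equation in large time is known; see~\cite{FI,Cor,Shi}. For a control with a fixed profile, the moment method of Fattorini and Russell~\cite{FR} treats linear autonomous equations on an interval, under lower bounds on the Fourier coefficients of the profile. In dimension $d\ge2$, such a control generically gives approximate controllability of the heat equation~\cite{Markus}. It never gives null controllability, because of Weyl's law and M\"untz's theorem. For Burgers' equation with $h=0$ and $\varphi\equiv1$, local null controllability was disproved by Marbach~\cite{Mar18} in small time and by Nguyen and Tran~\cite{NT} in any finite time. We are not aware of an earlier result on exact controllability of~\eqref{burgers}, or of its multidimensional version, with a prescribed localised profile.

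Several known ideas enter the proof. That an oscillating force can make the linearised equation controllable is the principle behind Norris's lemma~\cite{Nor} and the observable noises of Kuksin, Nersesyan and Shirikyan~\cite{KNS}, who obtain approximate controllability. We need a quantitative form of this principle for smooth forces. We get it by playing a small probability against an entropy bound, as in embedding theorems~\cite{HK}, and the entropy is estimated by a covering argument from the theory of attractors~\cite{EMZ}. We also use the Carleman inequality of Fursikov and Imanuvilov~\cite{FI}, applied to derivatives of the dual solution in the spirit of~\cite{CG,DL}. The final step is a time iteration of the type introduced in~\cite{LR,LTT} and surveyed in~\cite{Mar26}.

The following two questions are not settled here.

\begin{op}
Let $d=1$, $A(u)=\frac12u^2$, $h=0$, and let $\varphi\ge0$ be symmetric about the midpoint of~$I$. Proposition~\ref{p-sharp} rules out null controls whose size is proportional to that of the initial state. Can every state be steered to zero by a large control?
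\end{op}

\begin{op}
The perturbation~$\zeta$ is smooth, but not analytic. For $d\ge2$, does the conclusion of Theorem~\ref{t-main} hold for some real-analytic force?
\end{op}

Section~\ref{s-prelim} contains a priori bounds and the entropy estimate. The main results are stated and proved in Section~\ref{s-main}. Standard facts on linear equations are recalled in the appendix.

\subsubsection*{Notation}
Throughout, $D\subset\R^d$ is a bounded connected open set with $C^3$ boundary and volume~$|D|$, and $\Pi\subset D$ is a non-empty open set. We write $\|\cdot\|$ for the norm of~$L^\infty(D)$ and $(\cdot,\cdot)$ for the scalar product of~$L^2(D)$. The symbol~$L^\infty$ alone stands for $L^\infty(\R_+\times D)$. A scalar or vector function~$f$ is {\it $R$-regular\/} on a time interval~$J$ if
$$
|f(t,x)|\le R,\qquad |f(t,x)-f(t',x')|\le R\bigl(|t-t'|^{1/2}+|x-x'|\bigr)
$$
for $t,t'\in J$ and $x,x'\in D$. Positive constants are denoted by~$C$ and~$c$. They may always depend on $D$, $\Pi$, $\nu$, $A$, and~$\varphi$.

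\section{Preliminaries on viscous conservation laws}
\label{s-prelim}

\subsection{Solutions and the associated linear problems}
\label{ss-solutions}
Let $A\in C^2(\R,\R^d)$ and $h\in L^\infty$. By a solution of
\begin{equation}\label{PDE}
\p_tu+\diver A(u)-\nu\Delta u=h,\qquad u\bigr|_{\p D}=0
\end{equation}
on a compact interval~$J$ we mean a bounded weak solution in the space $C(J,L^2)\cap L^2(J,H_0^1)$. Each initial state in~$L^\infty(D)$ gives rise to a unique global solution, and
\begin{equation}\label{MP}
\|u(t)\|\le\|u(s)\|+(t-s)\|h\|_{L^\infty},\quad s\le t.
\end{equation}
This follows by truncating~$A$ and using the maximum principle. We shall also use the local $W_p^{1,2}$ estimates with $p>d+2$; see~\cite[Chapter~IV]{LSU}. They show that a solution bounded by~$R$ on $[t-r,t+1]$ is $R'$-regular on $[t,t+1]$, where~$R'$ depends only on $R$, $r$, and~$\|h\|_{L^\infty}$.

Two linear problems will occur repeatedly:
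\begin{alignat}{2}
\p_tw-\nu\Delta w+\diver(aw)&=f+\diver g,&\qquad w\bigr|_{\p D}&=0,\label{forward}\\
\p_t\psi+\nu\Delta\psi+a\cdot\nabla\psi&=f,&\qquad \psi\bigr|_{\p D}&=0.\label{dual}
\end{alignat}
The second is solved backward in time. The estimates we need for them are listed in Section~\ref{ss-linear}. The difference of two solutions $u_1,u_2$ of~\eqref{PDE} satisfies~\eqref{forward} with $f=g=0$ and
\begin{equation}\label{mean-a}
a=\int_0^1A'\bigl(u_2+r(u_1-u_2)\bigr)\,\dd r.
\end{equation}
We call~$\psi$ a {\it dual solution along\/}~$u$ if it satisfies~\eqref{dual} with $a=A'(u)$ and $f=0$.

\subsection{A priori estimates}
For coercive or polynomially growing fluxes, exponential convergence of free solutions is proved in~\cite{DR}. We need a version with no condition at infinity.

\begin{proposition}\label{p-free}
Let $A\in C^2(\R,\R^d)$ and $h\in L^\infty$. There are $R_0,\alpha_0,C>0$ with the following property. If $u,\hat u$ are solutions of~\eqref{PDE} whose initial states satisfy $\|u_0\|,\|\hat u_0\|\le R$, then for $t\ge T_R:=C\log(2+R)$ we have
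\begin{gather}
\|u(t)\|\le R_0,\qquad\|\hat u(t)\|\le R_0,\label{absorbing}\\
\|u(t)-\hat u(t)\|_{L^1}\le Ce^{-\alpha_0(t-T_R)}\min\bigl\{\|u_0-\hat u_0\|_{L^1},1\bigr\}.\label{free-decay}
\end{gather}
One can take $T_R=\frac12$ for all~$R$ if the flux satisfies the following condition.
\begin{itemize}
\item[\bf(S)] There are $c,C>0$ such that $\sum_jA_j'(u)\operatorname{sgn}u\ge c|u|-C$ for $u\in\R$.
\end{itemize}
\end{proposition}

\begin{proof}
For a continuous function $b:\R\to\R$, the product $b(u)\diver A(u)$ is the divergence of a function of~$u$ vanishing at zero, so its integral over~$D$ is zero. Hence both $v=u$ and $v=(u-k)^+$ with $k\ge0$ satisfy
\begin{equation}\label{energy}
\tfrac12\p_t\|v\|_{L^2}^2+\nu\|\nabla v\|_{L^2}^2=(h,v).
\end{equation}
In particular, $\|u(t)\|_{L^2}\le e^{-ct}\|u_0\|_{L^2}+C\|h\|_{L^\infty}$. Thus~\eqref{absorbing} will follow from the inequality
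\begin{equation}\label{DG}
\|u(t+1)\|\le C\bigl(\|u(t)\|_{L^2}+\|h\|_{L^\infty}\bigr),
\end{equation}
which we derive from~\eqref{energy} by De Giorgi's iteration. By homogeneity of~\eqref{energy}, assume that $t=0$ and that the sum in the brackets equals~$1$. Given $K\ge1$, put $t_j=1-2^{-j}$, $v_j=(u-Kt_j)^+$, and
$$
E_j=\sup_{[t_j,1]}\|v_j\|_{L^2}^2+\int_{t_j}^1\|\nabla v_j\|_{L^2}^2\dd t.
$$
Then $E_0\le C$, and $\int_{t_j}^1\int_Dv_j^q\le CE_j^{q/2}$ for $q=2+4/d$. Since $v_j\ge2^{-j-1}K$ wherever $v_{j+1}>0$, relation~\eqref{energy} gives
$$
E_{j+1}\le C\int_{t_j}^1\!\int_D\bigl(2^jv_{j+1}^2+v_{j+1}\bigr)\le C^{j+1}K^{2-q}E_j^{q/2}.
$$
For large~$K$ this implies that $E_j\to0$, so $u(1)\le K$. The same applies to~$-u$, and~\eqref{DG} follows. Under~(S), the bound~\eqref{absorbing} for $t\ge\frac12$ is Proposition~1.4 of~\cite{DS}. Its constant depends on~$h$ only through~$\|h\|_{L^\infty}$, so it extends to our solutions by approximation of the data.

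For $t\ge T_R$, the coefficient~\eqref{mean-a} associated with $u,\hat u$ is bounded by a number~$a_0$ independent of~$R$. Assume, as we may, that $D\subset\{x_1<0\}$, and put $\Phi=2-e^{\mu x_1}$ with $\mu=(a_0+1)/\nu$. Then $1\le\Phi\le2$ and
$$
\nu\Delta\Phi+a\cdot\nabla\Phi\le-\mu e^{\mu x_1}\le-\alpha_0\Phi
$$
for some $\alpha_0>0$. By comparison, solutions of~\eqref{dual} with $f=0$ satisfy $\|\psi(T_R)\|\le2e^{-\alpha_0(t-T_R)}\|\psi(t)\|$. By duality, $w=u-\hat u$ satisfies
$$
\|w(t)\|_{L^1}\le2e^{-\alpha_0(t-T_R)}\|w(T_R)\|_{L^1}.
$$
The last norm is at most $\min\{\|w(0)\|_{L^1},2R_0|D|\}$ by~\eqref{L-contraction} and~\eqref{absorbing}.
\end{proof}

\subsection{Entropy of the set of trajectories}
For an integer $n\ge4$ and a time $t_0\ge2/n$, set
\begin{equation}\label{J01}
J_0=[t_0-2/n,\,t_0+2/n],\qquad J_1=[t_0-1/n,\,t_0+1/n].
\end{equation}
Let $\FF(h,R)$ be the set of pairs $(u,\psi)$ such that~$u$ solves~\eqref{PDE} on~$J_0$, $\psi$~is a dual solution along~$u$, $|u|\le R$, and $|\psi|\le1$.

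\begin{lemma}\label{l-entropy}
There is a subset $\NN\subset\FF(h,R)$ with at most $\exp(Cn^{3d+6})$ elements such that, for any $(u,\psi)\in\FF(h,R)$, some $(\tilde u,\tilde\psi)\in\NN$ satisfies
$$
\|u(t)-\tilde u(t)\|+\|\psi(t)-\tilde\psi(t)\|_{C^1}\le Cn2^{-n^2},\quad t\in J_1.
$$
The constant~$C$ depends on~$R$, but not on $h$, $n$, or~$t_0$.
\end{lemma}

\begin{proof}
{\it Step 1}. Let $\tau\le1\le L$, and let $K\ge1$ be an integer. Consider a family of curves $[0,\tau]\to L^\infty(D)$ such that the difference~$w$ of any two of them satisfies
\begin{equation}\label{smoothing}
\|w(0)\|\le L,\qquad\|w(t)\|_{C^{1/2}}\le L(t-s)^{-1/2}\bigl(\|w(s)\|+2^{-K}\bigr),\quad s<t.
\end{equation}
We claim that the family splits into at most $\exp(C_L(K/\tau)^{d+2})$ classes, in each of which $\|w(\tau)\|\le L2^{-K}$.

A ball of radius $B\ge1$ in~$C^{1/2}(D)$ splits into at most $(CB)^{CB^{2d}}$ sets of $L^\infty$-diameter at most~$1$. To see this, record the values of a function to within~$\frac12$ on a $cB^{-2}$-net of~$D$. Now suppose that a class has $L^\infty$-diameter at most~$L2^{-k}$ at time~$k\tau/K$, where $k<K$. At time $(k+1)\tau/K$ it lies in a $C^{1/2}$-ball of radius $BL2^{-k-1}$, with $B=4L(K/\tau)^{1/2}$. It therefore splits into at most $\exp(C_L(K/\tau)^{d+1})$ classes whose diameter at that time is at most~$L2^{-k-1}$. The claim follows after~$K$ subdivisions.

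\smallskip
{\it Step 2}. Let $K=n^2$. By~\eqref{L-holder}, Step~1 applies to the first components of our pairs on $[t_0-2/n,t_0-1/n]$. By~\eqref{L-forward}, two pairs in the same class satisfy $\|u_1-u_2\|\le C2^{-K}$ on $[t_0-1/n,t_0+2/n]$. The function $\psi_1-\psi_2$ solves~\eqref{dual} with $a=A'(u_1)$ and $f=(A'(u_2)-A'(u_1))\cdot\nabla\psi_2$. For $r<t$ in the last interval, \eqref{L-dual} gives $\|f(r)\|\le C2^{-K}(t-r)^{-1/2}$. Using~\eqref{L-dual} once more, we get
\begin{equation}\label{psi-difference}
\|(\psi_1-\psi_2)(s)\|_{C^1}\le C(t-s)^{-1/2}\|(\psi_1-\psi_2)(t)\|+C2^{-K}.
\end{equation}
So within each class Step~1 applies, in reversed time, to the second components on $[t_0+3/(2n),t_0+2/n]$. Choose one pair in each of the resulting classes. The required bound follows from~\eqref{psi-difference} with $t=t_0+3/(2n)$ and $s\in J_1$.
\end{proof}

\section{Exact controllability by a one-dimensional control}
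\label{s-main}

\subsection{Formulation of the main results}
We now turn to the controlled problem
\begin{equation}\label{controlled}
\p_tu+\diver A(u)-\nu\Delta u=h+\eta,\qquad u\bigr|_{\p D}=0,\qquad u(0)=u_0.
\end{equation}
The solution of~\eqref{PDE} issued from~$\hat u_0$ is denoted by~$\hat u$. The nonlinearity condition is the following.

\begin{itemize}
\item[\bf(N)] \sl The flux~$A$ belongs to $C^\infty(\R,\R^d)$, and the vectors $A^{(k)}(u)$, $k\ge2$, span a non-zero subspace $V\subset\R^d$ that does not depend on $u\in\R$.
\end{itemize}
Every real-analytic flux that is not affine satisfies~(N). Indeed, a vector~$e$ is orthogonal to the span at a given point if and only if $e\cdot A$ is affine. The basic example is the Burgers flux $A(u)=\frac12u^2e$, for which $\dim V=1$.

Let us define the random perturbation. Fix $\chi\in C_0^\infty(-1,1)$ with $\chi(0)=1$, and a non-negative function $e_0\in C_0^\infty((0,1)^d)$ with integral~$1$. For $n\ge1$, put
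$$
\ell_n=4^{-n},\qquad\e_n=\ell_n^{d+2}.
$$
Let~$\QQ_n$ be the set of cubes $Q=x_Q+(0,\ell_n)^d$ contained in~$\Pi$, where $x_Q\in\ell_n\Z^d$, and let $e_Q(x)=e_0((x-x_Q)/\ell_n)$. Take independent symmetric signs $\beta_{njQ}=\pm1$ indexed by $n\ge1$, $0\le j<\e_n^{-1}$, and $Q\in\QQ_n$. Extend them periodically to $j\in\Z$ and set
\begin{equation}\label{zeta}
F_n(t,x)=n^{-n}\sum_{j\in\Z}\sum_{Q\in\QQ_n}\beta_{njQ}\,\chi\Bigl(\frac{t-j\e_n}{\e_n^2}\Bigr)e_Q(x),\qquad\zeta=\sum_{n\ge1}\p_tF_n.
\end{equation}
The terms of~$F_n$ have disjoint supports, so its derivatives of order~$p$ are bounded by $C_pn^{-n}\e_n^{-2p}$. Therefore~$\zeta$ is smooth, $1$-periodic in time, and supported in $\R\times\overline\Pi$. It depends continuously on the signs in the $C^\infty$ topology.

\begin{theorem}\label{t-main}
Let~$A$ satisfy~{\rm(N)}, and let $\varphi\in C_0^\infty(\Pi)$ be non-zero. There is a Borel set $\GG\subset L^\infty$ such that
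\begin{equation}\label{prevalent}
\IP\{h_0+\zeta\in\GG\}=1\quad\text{for every }h_0\in L^\infty,
\end{equation}
and the following assertions hold for each $h\in\GG$.
\begin{itemize}
\item[\rm(a)] There are positive numbers $C$, $\alpha$, and $C_p$, $p\ge0$, with the following property. If $\|u_0\|,\|\hat u_0\|\le R$ and $T\ge C\log(2+R)$, then there is $\xi\in C_0^\infty(T-1,T)$ such that the solution of~\eqref{controlled} with $\eta=\xi(t)\varphi(x)$ satisfies
\begin{gather}
u(t)=\hat u(t)\quad\text{for }t\ge T,\label{exact}\\
\|\eta\|_{C^p}+\sup_{t\ge T-1}\|u(t)-\hat u(t)\|\le C_pe^{-\alpha T}\min\bigl\{\|u_0-\hat u_0\|_{L^1},1\bigr\}.\label{cost}
\end{gather}
If~{\rm(S)} also holds, the condition on~$T$ can be replaced by $T\ge C$.
\item[\rm(b)] For any $T,R>0$ there are positive numbers~$\delta$ and $C_p$, $p\ge0$, with the following property. If $\|u_0\|,\|\hat u_0\|\le R$ and $\|u_0-\hat u_0\|_{L^1}\le\delta$, then~\eqref{exact} holds for some $\eta=\xi(t)\varphi(x)$ with $\xi\in C_0^\infty(0,T)$ and $\|\eta\|_{C^p}\le C_p\|u_0-\hat u_0\|_{L^1}$.
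\end{itemize}
\end{theorem}

Let~$X$ be $L^\infty$, a parabolic H\"older space $C^{\gamma/2,\gamma}$, the space of functions with bounded derivatives of all orders, or the $1$-periodic subspace of one of these. The law of~$\zeta$ has compact support in~$X$. Hence~\eqref{prevalent} implies that $\GG\cap X$ is prevalent in~$X$ in the sense of~\cite{HSY}, and in particular dense.

\begin{corollary}\label{c-rapid}
Let~$A$ satisfy {\rm(N)} and~{\rm(S)}, let $0<\gamma'<\gamma<1$, and let $h\in\GG\cap C^{\gamma/2,\gamma}$. Then for any $u_0,\hat u_0\in L^\infty(D)$ there is a control $\xi(t)\varphi(x)$ for which~\eqref{DS-estimate} holds with every $\alpha>0$. Here $\theta=\frac{\gamma-\gamma'}{d+2+\gamma}$, and $C=C(\alpha)$ does not depend on the initial states.
\end{corollary}

\begin{proof}
Apply~(a) with a fixed~$T$. By~\eqref{L-contraction} and~\eqref{cost}, the $L^1$ norm of $u(t)-\hat u(t)$ never exceeds $C\|u_0-\hat u_0\|_{L^1}$. By~\eqref{absorbing}, \eqref{cost}, and Schauder's estimates, both solutions are uniformly bounded in~$C^{2+\gamma}$ for $t\ge1$. For $t\le T$, use the interpolation inequality $\|f\|_{C^{2+\gamma'}}\le C\|f\|_{L^1}^\theta\|f\|_{C^{2+\gamma}}^{1-\theta}$. For $t\ge T$, use~\eqref{exact}.
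\end{proof}

If the control is localised but not required to be one-dimensional, a part of the same proof works for all forces and fluxes. The resulting statement is much closer to the classical theory~\cite{FI}. We record it because it answers Open problem~1 of~\cite{DS}.

\begin{theorem}\label{t-distributed}
For every $A\in C^2(\R,\R^d)$ and $h\in L^\infty$, assertions {\rm(a)} and~{\rm(b)} hold with controls~$\eta$ in $C_0^\infty((T-1,T)\times\Pi)$ and $C_0^\infty((0,T)\times\Pi)$, respectively.
\end{theorem}

By contrast, Theorem~\ref{t-main} extends neither to all forces nor to all fluxes.

\begin{proposition}\label{p-sharp}
In {\rm(i)} and {\rm(ii)}, let~$D$ be the unit ball, $h=0$, $\hat u=0$, and $A(u)=(\frac12u^2,0,\dots,0)$, so that {\rm(N)} and~{\rm(S)} hold.
\begin{itemize}
\item[\rm(i)] Suppose that $d\ge2$ and~$\varphi$ is even in~$x_2$, or that $d\ge1$ and~$\varphi$ is odd in~$x_1$. Then there are $\alpha_*>0$ and arbitrarily small $u_0\in C_0^\infty(D)$ such that no locally bounded~$\xi$ gives $\|u(t)\|=O(e^{-\alpha t})$ with $\alpha>\alpha_*$.
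\item[\rm(ii)] If $d=1$ and~$\varphi$ is even, then assertions {\rm(a)} and~{\rm(b)} both fail.
\item[\rm(iii)] Let~$D$ be arbitrary and let~$A$ be affine. Then there is a non-zero $\varphi\ge0$ in~$C_0^\infty(D)$ for which {\rm(a)} and~{\rm(b)} fail for every~$h$.
\end{itemize}
\end{proposition}

Let us outline the proof of Theorem~\ref{t-main}. By duality, we must recover a dual solution~$\psi$ along a trajectory~$u$ from the scalar signal $y(t)=(\psi(t),\varphi)$. For $k\ge1$, put
$$
G_k=\varphi\,A^{(k)}(u)\cdot\nabla\psi,\qquad
Y_k(t)=\int_DG_k(t,x)\,\dd x+\begin{cases}\nu(\psi(t),\Delta\varphi),&k=1,\\0,&k\ge2.\end{cases}
$$
Then $y'=-Y_1$. To leading order, the term~$\p_tF_n$ in the force adds~$F_n$ to~$u$, and so it adds $(G_{k+1},F_n)$ to~$Y_k$. If the scalar~$Y_k$ were very small while the function~$G_{k+1}$ were not, exponentially many random signs would have to take prescribed values. By Lemma~\ref{l-entropy}, there are too few pairs $(u,\psi)$ for this to happen.

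To make this precise, let $R,k\ge1$ and $n\ge6$ be integers. Denote by $\BB(n,R,k)$ the set of $h\in L^\infty$ for which there are a time $t_*\in[3/n,2^n]$, an $R$-regular solution~$u$ of~\eqref{PDE} on $J=(t_*-3/n,t_*+3/n)$, and a dual solution~$\psi$ along~$u$ such that
\begin{equation}\label{bad}
\sup_{t\in J}\|\psi(t)\|\le1,\qquad\sup_{t\in J}|Y_k(t)|\le n^{-2n},\qquad\|G_{k+1}(t_*)\|\ge2^{-n}.
\end{equation}
We define~$\GG$ as the set of forces that, for each~$R$ and~$k$, belong to $\BB(n,R,k)$ for only finitely many~$n$.

\begin{proposition}\label{p-random}
The set~$\GG$ is Borel and satisfies~\eqref{prevalent}.
\end{proposition}

For $h\in\GG$, smallness of~$y$ thus implies that of $G_2,G_3,\dots$ in turn. By~(N), the orthogonal projection~$\nabla_V\psi$ of~$\nabla\psi$ onto~$V$ is then small on a ball where $\varphi\ne0$. The next proposition shows that this is enough, even if~$V$ is a line.

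\begin{proposition}\label{p-observe}
Let $V\subset\R^d$ be a non-zero subspace, let~$\omega$ be a ball with $\overline\omega\subset D$, and let $R>0$. There is $C>0$ with the following property. Let $0<\tau\le1$, and let~$a$ be an $R$-regular vector field on $[0,\tau]$ with values in a translate of~$V$. Then, for any $s\ge C\tau^{-2}$, every bounded solution of~\eqref{dual} with $f=0$ satisfies
\begin{equation}\label{observe}
\|\psi(0)\|\le Ce^{-s}\|\psi(\tau)\|+Ce^s\sup_{\frac\tau{20}\le t\le\frac{19\tau}{20}}\|\nabla_V\psi(t)\|_{L^\infty(\omega)}.
\end{equation}
\end{proposition}

The two propositions allow us to reduce a small difference $u-\hat u$ by the factor~$e^{-n/6}$ in time~$3n^{-1/3}$, at a relative cost~$\exp(n^{9/8})$. We do this successively for $n=k^4$. The times are summable, and the accumulated gain $\exp(-ck^5)$ outweighs the cost $\exp(k^{9/2})$.

\subsection{Proof of Proposition~\ref{p-random}}
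{\it Step 1: Reduction}. The set $\BB(n,R,k)$ is closed in~$L^\infty$. Indeed, take a convergent sequence in it. Along a subsequence, the times~$t_*$ converge. After translation by~$t_*$ and a further extraction, the forces converge in~$L^1$ and the $R$-regular functions~$u$ converge uniformly. By~\eqref{L-schauder}, we may assume that the functions~$\psi$ converge in~$C^1(\overline D)$, locally uniformly in time. The equations and inequalities~\eqref{bad} pass to the limit. Thus~$\GG$ is Borel, and the events below are measurable.

Fix $h_0$, $R$, and~$k$, and put $h=h_0+\zeta$. By the Borel--Cantelli lemma, it suffices to prove that, for large~$n$,
\begin{equation}\label{probability}
\IP\{h\in\BB(n,R,k)\}\le(n2^n+1)\exp(Cn^{3d+6})\,2^{-2^n}.
\end{equation}
In the rest of the proof, constants and lower bounds on~$n$ may depend on $h_0,R,k$, but not on the signs. We write $F,\ell,\e$ for $F_n,\ell_n,\e_n$.

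By Fubini's theorem, we may fix all the signs except those entering~$F$. Then $\bar h=h-\p_tF$ is fixed, and $\|\bar h\|_{L^\infty}\le C$. For each $t_0\in n^{-1}\Z\cap[2/n,2^n]$, let $\NN(t_0)\subset\FF(\bar h,R+1)$ be the set given by Lemma~\ref{l-entropy}. These sets do not depend on the signs in~$F$.

Suppose now that $h\in\BB(n,R,k)$, and let $t_*,u,\psi$ be as in~\eqref{bad}. Choose~$t_0$ as above with $|t_0-t_*|\le1/(2n)$. The interval~$J_0$ in~\eqref{J01} lies in~$J$, at distance at least~$1/(2n)$ from its endpoints. By~\eqref{L-schauder} and~\eqref{L-time},
\begin{equation}\label{psi-bounds}
\|\psi(t)\|_{C^2}\le Cn,\qquad\|\psi(t)-\psi(t')\|_{C^1}\le Cn|t-t'|^{1/2},\qquad t,t'\in J_0.
\end{equation}

\smallskip
{\it Step 2: Removing the $n$-th term of the force}. Let~$\bar u$ be the solution on~$J_0$ with force~$\bar h$ that equals $u-F$ at the left endpoint. Let~$\bar\psi$ be the dual solution along~$\bar u$ that equals~$\psi$ at the right endpoint. By~\eqref{MP} and~\eqref{L-contraction}, we have $(\bar u,\bar\psi)\in\FF(\bar h,R+1)$ for large~$n$.

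The function~$F(t)$ vanishes outside the set $S=\{t:\dist(t,\e\Z)\le\e^2\}$. We have
\begin{equation}\label{sparse}
\int_{S\cap J_0}|t-r|^{-1/2}\dd r\le C\e,\quad t\in J_0.
\end{equation}
Indeed, the three components of~$S$ nearest to~$t$ contribute~$O(\e)$, and the others contribute at most $C\sum_{1\le j\le1/\e}\e^2(j\e)^{-1/2}=O(\e)$.

The function $w=u-\bar u-F$ vanishes at the left endpoint of~$J_0$. It solves~\eqref{forward} with $f=0$ and $g=\nu\nabla F-aF$, where~$a$ is the coefficient~\eqref{mean-a} associated with $u,\bar u$. Since $\|g(t)\|\le Cn^{-n}\ell^{-1}{\bf1}_S(t)$ and $\e/\ell=\ell^{d+1}$, inequalities~\eqref{L-forward} and~\eqref{sparse} give
$$
\|w(t)\|\le Cn^{-n}\ell^{d+1},\quad t\in J_0.
$$
Next, $\psi-\bar\psi$ vanishes at the right endpoint and solves~\eqref{dual} with $a=A'(\bar u)$ and $f=(A'(\bar u)-A'(u))\cdot\nabla\psi$. Here $\|f(t)\|\le Cn^{1-n}({\bf1}_S(t)+\ell^{d+1})$. By~\eqref{L-dual} and~\eqref{sparse},
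$$
\|\psi(t)-\bar\psi(t)\|_{C^1}\le Cn^{1-n}\ell^{d+1},\quad t\in J_0.
$$
For large~$n$ we have $2^{-n^2}\le n^{-n}\ell^{d+1}$. Hence there is $(\tilde u,\tilde\psi)\in\NN(t_0)$ such that
\begin{equation}\label{approximation}
\|(u-\tilde u-F)(t)\|+\|(\psi-\tilde\psi)(t)\|_{C^1}\le Cn^{1-n}\ell^{d+1},\quad t\in J_1.
\end{equation}

\smallskip
{\it Step 3: Constraints on the signs}. Let $\widetilde Y$ and~$\widetilde G$ be the functions~$Y_k$ and~$G_{k+1}$ associated with $(\tilde u,\tilde\psi)$. By \eqref{psi-bounds}, \eqref{approximation}, and Taylor's formula for~$A^{(k)}$, for $t\in J_1$ we have
\begin{gather}
\bigl|Y_k(t)-\widetilde Y(t)-(\widetilde G(t),F(t))\bigr|\le Cn^{2-n}\ell^{d+1},\label{taylor}\\
\|G_{k+1}(t)-\widetilde G(t)\|\le Cn^{1-n}.\label{G-close}
\end{gather}
In~\eqref{taylor} we absorbed the quadratic remainder, which is $O(n^{1-2n})$.

Put $\kappa=2^{-n-1}\ell^d$. Call an integer~$j$ {\it active\/} for the pair $(\tilde u,\tilde\psi)$ if $j\e\in J_1$ and $|(\widetilde G(j\e),e_Q)|\ge\kappa$ for some $Q\in\QQ_n$. This notion does not involve the signs in~$F$.

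We claim that our pair has at least~$2^n$ active integers. By~\eqref{bad}, there is $x_*\in\supp\varphi$ with $|G_{k+1}(t_*,x_*)|\ge2^{-n}$. For large~$n$, the point~$x_*$ lies in the closure of some $Q\in\QQ_n$. If $x\in Q$ and $|t-t_*|\le8^{-n}$, then $t\in J_1$, and the regularity of~$u$ together with~\eqref{psi-bounds} and~\eqref{G-close} gives
$$
|\widetilde G(t,x)-G_{k+1}(t_*,x_*)|\le Cn\bigl(8^{-n/2}+4^{-n}+n^{-n}\bigr)\le2^{-n-1}.
$$
Since $e_Q\ge0$ has integral~$\ell^d$, every~$j$ with $|j\e-t_*|\le8^{-n}$ is active. There are at least $8^{-n}/\e\ge2^n$ such integers.

Now take $t=j\e\in J_1$ in~\eqref{taylor} and use the second inequality in~\eqref{bad}. For large~$n$, we obtain
\begin{equation}\label{constraint}
\Bigl|n^n\widetilde Y(j\e)+\sum_{Q\in\QQ_n}\beta_{njQ}\bigl(\widetilde G(j\e),e_Q\bigr)\Bigr|\le n^{-n}+Cn^24^{-n}\ell^d<\kappa.
\end{equation}

\smallskip
{\it Step 4: Counting}. We have shown that, if $h\in\BB(n,R,k)$, then some pair in one of the sets~$\NN(t_0)$ has at least~$2^n$ active integers, and for each of them the left-hand side of~\eqref{constraint} is less than~$\kappa$.

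Fix a pair and an active~$j$. Reversing a suitable sign~$\beta_{njQ}$ changes the sum in~\eqref{constraint} by at least~$2\kappa$. So the left-hand side is less than~$\kappa$ with probability at most~$\frac12$. The length of~$J_1$ is less than the period~$1$, so these events are independent for different~$j$. Each pair therefore contributes at most~$2^{-2^n}$ to the probability. Summing over the pairs and over~$t_0$ gives~\eqref{probability}.\qed

\subsection{Proof of Proposition~\ref{p-observe}}
We reverse time, so that $\LL\psi=a\cdot\nabla\psi$ with $\LL=\p_t-\nu\Delta$, and $N(t):=\|\psi(t)\|$ is non-increasing. We have to estimate~$N(\tau)$. Put $v=\nabla_V\psi$. The space derivatives of~$a$ take values in~$V$, so for $e\in V$ we have $\LL\p_e\psi=a\cdot\nabla\p_e\psi+\p_ea\cdot v$. Hence
\begin{equation}\label{v-inequality}
|\LL v|\le C\bigl(|v|+|\nabla v|\bigr).
\end{equation}
The difficulty is that~$v$ satisfies no boundary condition.

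\smallskip
{\it Step 1: The weights}. Let~$\rho(x)$ and $\sigma(t)=s\tau^2/(4t(\tau-t))\ge s$ be as in Proposition~\ref{p-carleman}. We may assume that $s\tau\ge4$. Since $|(1/\sigma)'|\le4/(s\tau)\le1$, we have $|\sigma'|\le\sigma^2$ and $t\sigma(t)\ge1$. The same bound shows that
\begin{equation}\label{slow}
0\le t-t'\le\tfrac{s\tau}4\,\sigma(t)^{-2}\quad\Longrightarrow\quad t'>0,\quad|\sigma(t')-\sigma(t)|\le2.
\end{equation}
Let
$$
M=\max_{0<t<\tau}\sigma(t)^4e^{-\sigma(t)}N(t),
$$
and let~$t_*$ be a point where the maximum is attained. We may assume that $M>0$. Since $\sigma(\tau/2)=s$, we have
\begin{equation}\label{N-M}
N(\tau)\le N(\tau/2)\le s^{-4}e^sM.
\end{equation}
If $\sigma(t_*)\ge2s$, then $M\le(2s)^4e^{-2s}N(0)$, and~\eqref{observe} follows. From now on, we assume that $\sigma(t_*)\le2s$.

\smallskip
{\it Step 2: Carleman's inequality}. Put $E=e^{-\sigma\rho}$ and $z=(1-E)v$. Then~$z$ vanishes on~$\p D$, and
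$$
\LL z=(1-E)\LL v-(\LL E)v+2\nu\nabla E\cdot\nabla v,\qquad|\LL E|+|\nabla E|\le C\sigma^2E.
$$
In view of~\eqref{v-inequality},
$$
|\LL z|\le C\bigl(|z|+|\nabla z|\bigr)+C\sigma^2E\,\|\psi(t)\|_{C^2}.
$$
By~\eqref{L-schauder}, \eqref{slow}, and the definition of~$M$,
$$
\|\psi(t)\|_{C^2}\le C\sigma^2N(t-\sigma^{-2})\le C\sigma^{-2}e^\sigma M.
$$
Thus the last term in the bound for~$|\LL z|$ is at most $Ce^{\sigma(1-\rho)}M$. We apply~\eqref{carleman} to the components of~$z$. For large~$s$, the terms with~$z$ and~$\nabla z$ are absorbed by the left-hand side. Since $\rho\le\frac12$, we obtain
\begin{equation}\label{after-carleman}
H:=\int_0^\tau\!\!\int_De^{-2\sigma}(e^{\sigma\rho}-1)^2|v|^2\le CM^2+C\int_0^\tau\sigma^3e^{-\sigma}\|v(t)\|_{L^\infty(\omega)}^2\dd t.
\end{equation}

\smallskip
{\it Step 3: A lower bound for~$H$}. Put $r=\tau/(32s)$ and $N_*=N(t_*)$. By~\eqref{slow} and the choice of~$t_*$, on $[t_*-2r,t_*]$ we have $|\sigma-\sigma(t_*)|\le2$ and $N_*\le N\le CN_*$. By~\eqref{L-dual} and~\eqref{L-schauder}, for $t\in[t_*-r,t_*]$,
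\begin{equation}\label{gradients}
\|\nabla\psi(t)\|\le Cr^{-1/2}N_*,\qquad\|\nabla^2\psi(t)\|\le Cr^{-1}N_*.
\end{equation}
Fix such a~$t$ and a unit vector $e\in V$. Start at a point where $|\psi(t,\cdot)|\ge N_*$ and move in the direction~$e$ until~$|\psi|$ first equals~$N_*/2$. Since~$\psi$ vanishes on~$\p D$, the first inequality in~\eqref{gradients} shows that this segment stays at distance at least~$c\sqrt r$ from the boundary. By the mean value theorem, it contains a point where $|\p_e\psi|\ge N_*/(2\diam D)$. By the second inequality in~\eqref{gradients}, there is a ball of radius~$cr$ about that point on which $|v|\ge cN_*$ and $\rho\ge c\sqrt r$. Integrating over these balls and over~$t$, we get
$$
H\ge c\,r^{d+1}e^{-2\sigma(t_*)}\bigl(e^{cs\sqrt r}-1\bigr)^2N_*^2
\ge c\,r^{d+1}s^{-8}\bigl(e^{cs\sqrt r}-1\bigr)^2M^2.
$$
Since $\tau\ge s^{-1/2}$, we have $r\ge cs^{-3/2}$ and $s\sqrt r\ge cs^{1/4}$. The coefficient of~$M^2$ therefore tends to infinity with~$s$, uniformly in~$\tau$. For large~$s$, inequality~\eqref{after-carleman} gives
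$$
M^2\le\int_0^\tau\sigma^3e^{-\sigma}\|v(t)\|_{L^\infty(\omega)}^2\dd t.
$$
Outside $[\tau/20,19\tau/20]$ we have $\sigma\ge5s$ and $\|v(t)\|^2\le Ct^{-1}N(0)^2\le C\sigma N(0)^2$. Hence
$$
M\le Ce^{-2s}N(0)+C\sup_{\frac\tau{20}\le t\le\frac{19\tau}{20}}\|v(t)\|_{L^\infty(\omega)}.
$$
Together with~\eqref{N-M}, this proves~\eqref{observe}.\qed

\subsection{Proof of Theorems~\ref{t-main} and~\ref{t-distributed}}
We begin with Theorem~\ref{t-main}. Fix $h\in\GG$ and an integer $R_1\ge1$. For a large integer~$n$, set
$$
\tau=n^{-1/3},\qquad\mu=\exp(-3n^{10/9}),\qquad\Lambda=\exp(n^{9/8}).
$$
In Steps~1--3, $\hat u$ is an $R_1$-regular solution of~\eqref{PDE} on an interval $[t_0,t_0+3\tau]\subset[0,2^n]$. Constants and lower bounds on~$n$ may depend on~$h$ and~$R_1$, but not on~$t_0$ or~$\hat u$.

\smallskip
{\it Step 1: Observation of a scalar signal}. Let~$\psi$ be a dual solution along~$\hat u$ on $[t_0,t_0+\tau]$ with $|\psi|\le1$, and let $I_1=[t_0+\tau/40,\,t_0+39\tau/40]$. We claim that, for large~$n$,
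\begin{equation}\label{scalar}
\sup_{I_1}|Y_1|\le\exp(-n^{10/9})\quad\Longrightarrow\quad\|\psi(t_0)\|\le e^{-n/4}.
\end{equation}
Choose a ball~$\omega$ on whose closure $\varphi\ne0$. By~(N) and compactness, there is $m\ge2$ such that $A''(u),\dots,A^{(m)}(u)$ span~$V$ for all $|u|\le R_1$. Therefore
\begin{equation}\label{span}
\|\nabla_V\psi(t)\|_{L^\infty(\omega)}\le C\sum_{k=2}^m\|G_k(t)\|.
\end{equation}
Let $\vartheta=(10/9)^{1/m}$ and $n_k=\lceil n^{\vartheta^{m-k}}\rceil\ge n$ for $1\le k\le m$. For large~$n$, we have $\exp(-n^{10/9})\le n_1^{-2n_1}$ and
$$
h\notin\BB(n_k,R_1,k),\qquad|D|\,2^{-n_k}\le n_{k+1}^{-2n_{k+1}}\qquad\text{for }1\le k<m.
$$
Let~$I_{k+1}$ be obtained from~$I_k$ by removing a segment of length~$3/n$ at each end. Suppose that $|Y_k|\le n_k^{-2n_k}$ on~$I_k$. By the definition of $\BB(n_k,R_1,k)$, we have $\|G_{k+1}\|\le2^{-n_k}$ on~$I_{k+1}$, and hence $|Y_{k+1}|\le n_{k+1}^{-2n_{k+1}}$ there. By induction, the right-hand side of~\eqref{span} is at most~$C2^{-n}$ on~$I_m$. For large~$n$, this interval contains $[t_0+\tau/20,\,t_0+19\tau/20]$.

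The field $a=A'(\hat u)$ takes values in $A'(0)+V$. We apply Proposition~\ref{p-observe} with $s=n/3$, which is allowed since $\tau^{-2}=n^{2/3}$. This gives
$$
\|\psi(t_0)\|\le Ce^{-n/3}+Ce^{n/3}2^{-n}\le e^{-n/4}.
$$

\smallskip
{\it Step 2: The linearised problem}. Let $\phi\in C_0^\infty(-1,1)$ be non-negative with integral~$1$, and let $\phi_\mu=\mu^{-1}\phi(\cdot/\mu)$. Denote by~$\KK$ the convex hull of the functions
$$
(t,x)\mapsto\pm\mu^{-1}\phi_\mu'(t'-t)\,\varphi(x),\qquad t'\in I_1.
$$
Each $\eta\in\KK$ has the form $\xi(t)\varphi(x)$ with $\xi\in C_0^\infty(t_0,t_0+\tau)$. Since $10/9<9/8$, it satisfies
\begin{equation}\label{K-bound}
\|\eta\|_{C^p}\le C_p'\,\mu^{-p-3}\le C_p\Lambda\quad\text{for all }p\ge0.
\end{equation}
For a dual solution~$\psi$, put $q(\psi)=\sup_{\eta\in\KK}\int(\eta,\psi)\,\dd t$.

Suppose that $\|\psi(t_0+\tau)\|\le1$ and $q(\psi)\le1$. Since $Y_1=-\p_t(\psi,\varphi)$, we have $|Y_1*\phi_\mu|\le\mu$ on~$I_1$. By~\eqref{L-dual}, \eqref{L-time}, and the regularity of~$\hat u$, the function~$Y_1$ is $\frac12$-H\"older with constant~$Cn$ on the $\mu$-neighbourhood of~$I_1$. Hence $|Y_1|\le\mu+Cn\mu^{1/2}\le\exp(-n^{10/9})$ on~$I_1$, and~\eqref{scalar} applies. By homogeneity, every bounded dual solution satisfies
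\begin{equation}\label{relaxed}
\|\psi(t_0)\|\le e^{-n/4}\bigl(\|\psi(t_0+\tau)\|+q(\psi)\bigr).
\end{equation}

Let $\|w_0\|\le1$, and let~$w^\eta$ be the solution of~\eqref{forward} with $a=A'(\hat u)$, $f=\eta$, $g=0$, and $w^\eta(t_0)=w_0$. Given~$\psi_1$ with $\|\psi_1\|_{L^2}\le1$, let~$\psi$ be the dual solution equal to~$\psi_1$ at time $t_0+2\tau$. By~\eqref{L-ultra}, we have $\|\psi(t_0+\tau)\|\le C\tau^{-d/2}$. Since~$\KK$ is symmetric and $|D|e^{-n/4}\le1$, inequality~\eqref{relaxed} gives
$$
\inf_{\eta\in\KK}\bigl(w^\eta(t_0+2\tau),\psi_1\bigr)=\bigl(w_0,\psi(t_0)\bigr)-q(\psi)\le C\tau^{-d/2}e^{-n/4}.
$$
The supremum of the left-hand side over~$\psi_1$ is the $L^2$ distance from the origin to the convex set $\{w^\eta(t_0+2\tau):\eta\in\KK\}$. Using~\eqref{L-ultra} on $[t_0+2\tau,t_0+3\tau]$, we find $\eta\in\KK$ such that
\begin{equation}\label{linear-squeezing}
\|w^\eta(t_0+3\tau)\|\le C\tau^{-d}e^{-n/4}\le e^{-n/5}.
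\end{equation}

\smallskip
{\it Step 3: The nonlinear problem}. Suppose that $b:=\|u(t_0)-\hat u(t_0)\|\le\Lambda^{-3}$. By Step~2, there is $\eta\in b\,\KK$ such that the solution~$w$ of the linearised problem issued from $u(t_0)-\hat u(t_0)$ satisfies $\|w(t_0+3\tau)\|\le e^{-n/5}b$. We use this control in~\eqref{controlled} and put $z=u-\hat u$.

By~\eqref{MP} and~\eqref{K-bound}, the function~$u$ is bounded by a constant on $[t_0,t_0+3\tau]$. Applying~\eqref{L-forward} with the coefficient~\eqref{mean-a}, we get $\|z\|\le C\Lambda b$ on that interval. The difference $z-w$ vanishes at~$t_0$ and solves~\eqref{forward} with $a=A'(\hat u)$, $f=0$, and
$$
g=A(\hat u)+A'(\hat u)z-A(u),\qquad\|g\|\le C\Lambda^2b^2\le C\Lambda^{-1}b.
$$
Thus $\|z-w\|\le C\Lambda^{-1}b$. For large~$n$, we conclude that
\begin{equation}\label{one-step}
\|z(t_0+3\tau)\|\le e^{-n/6}b,\qquad\|\eta\|_{C^p}+\sup_{[t_0,t_0+3\tau]}\|z\|\le C_p\Lambda b.
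\end{equation}

\smallskip
{\it Step 4: Iteration}. Let~$\hat u$ be $R_1$-regular on $[T_0,T]$. Let~$k_0$ be an integer, large enough in terms of~$h$ and~$R_1$, such that
\begin{equation}\label{k0}
3\sum_{k\ge k_0}k^{-4/3}<T-T_0,\qquad T\le2^{k_0^4},\qquad b:=\|z(T_0)\|\le e^{-k_0^5}.
\end{equation}
Put $t_{k_0}=T_0$ and $t_{k+1}=t_k+3k^{-4/3}$, so that $t_k\to t_\infty<T$. We apply Step~3 with $n=k^4$ on $[t_k,t_{k+1}]$. Write $b_k=\|z(t_k)\|$ and $\Lambda_k=\exp(k^{9/2})$. If the construction has reached the time~$t_k$, then
\begin{align*}
\Lambda_k^3b_k&\le b\exp\Bigl(3k^{9/2}-\frac16\sum_{j=k_0}^{k-1}j^4\Bigr)\\
&\le b\exp\Bigl(3k^{9/2}-\frac{(k-1)^5-k_0^5}{30}\Bigr)\le b\,e^{k_0^5-k}\le1.
\end{align*}
So the next step is possible, and the construction continues indefinitely.

By~\eqref{one-step}, on $[t_k,t_{k+1}]$ both $\|\eta\|_{C^p}$ and~$\|z\|$ are at most $C_pb\,e^{k_0^5-k}$. Hence~$z$ and all the derivatives of~$\eta$ tend to zero as $t\to t_\infty$. Extending~$\eta$ by zero, we obtain a control $\xi(t)\varphi(x)$ with $\xi\in C_0^\infty(T_0,T)$. It satisfies $u(t)=\hat u(t)$ for $t\ge t_\infty$, and
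\begin{equation}\label{total-cost}
\|\eta\|_{C^p}+\sup_{t\ge T_0}\|z(t)\|\le C_pe^{k_0^5}b.
\end{equation}

\smallskip
{\it Step 5: Conclusion}. To prove~(b), take $T_0=\max\{T/2,T-1\}$ and use no control before~$T_0$. By Section~\ref{ss-solutions}, the solution~$\hat u$ is $R_1$-regular on $[T_0,T]$ with $R_1=R_1(R,T,h)$. By~\eqref{MP}, \eqref{L-contraction}, and~\eqref{L-ultra}, we have $b\le C(R,T,h)\|u_0-\hat u_0\|_{L^1}$. Conditions~\eqref{k0} hold if we first choose~$k_0$ large and then~$\delta$ small. Assertion~(b) now follows from~\eqref{total-cost}.

To prove~(a), take $T_0=T-1$ and again use no control before~$T_0$. Let $T\ge2T_R+C_*$, where~$T_R$ is the time in Proposition~\ref{p-free} and $C_*\ge2$ is to be chosen. By~\eqref{absorbing}, the solution~$\hat u$ is $R_1$-regular on $[T-1,T]$, with~$R_1$ independent of~$R$ and~$T$. By~\eqref{free-decay} and~\eqref{L-ultra},
$$
b\le Ce^{-\alpha_0T/2}\min\bigl\{\|u_0-\hat u_0\|_{L^1},1\bigr\}.
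$$
Take $k_0=\lceil T^{1/6}\rceil$. If~$C_*$ is large enough, then $k_0^5\le\alpha_0T/4$, and all the requirements of Step~4 are met. Inequality~\eqref{total-cost} gives~\eqref{cost} with $\alpha=\alpha_0/4$. Under~(S) we have $T_R=\frac12$, so the condition on~$T$ does not involve~$R$. Together with Proposition~\ref{p-random}, this proves Theorem~\ref{t-main}.\qed

\begin{proof}[Proof of Theorem~\ref{t-distributed}]
Condition~(N) and the inclusion $h\in\GG$ were used only to prove~\eqref{relaxed}. Choose a ball~$\omega$ with $\overline\omega\subset\Pi$, and let~$\phi_\mu$ now be a mollifier at scale~$\mu$ on~$\R^{1+d}$. Take for~$\KK$ the convex hull of the functions
$$
\pm\mu^{-1}(\p_{x_i}\phi_\mu)(t'-t,x'-x),\qquad(t',x')\in I_1\times\omega,\quad1\le i\le d.
$$
Its elements still satisfy $\|\eta\|_{C^p}\le C_p\Lambda$. If $\|\psi(t_0+\tau)\|\le1$ and $q(\psi)\le1$, then~\eqref{L-schauder} and~\eqref{L-time} give $|\nabla\psi|\le Cn\mu^{1/2}\le2^{-n}$ on $I_1\times\omega$. Proposition~\ref{p-observe} with $V=\R^d$ and $s=n/3$ yields~\eqref{relaxed}. The rest of the argument is unchanged and uses only two derivatives of~$A$.
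\end{proof}

\subsection{Proof of Proposition~\ref{p-sharp}}
(i) If~$\varphi$ is even in~$x_2$, put $u^*(t,x)=u(t,x_1,-x_2,x_3,\dots)$ and $D'=D\cap\{x_2>0\}$. If~$\varphi$ is odd in~$x_1$, put $u^*(t,x)=-u(t,-x_1,x_2,\dots)$ and $D'=D$. In both cases, $u^*$ solves the same controlled equation as~$u$. Thus, whatever the control, $w=u-u^*$ satisfies
$$
\p_tw-\nu\Delta w+\p_1(aw)=0,\qquad w\bigr|_{\p D'}=0,\qquad a=\tfrac12(u+u^*).
$$
Fix a ball~$B$ with $\overline B\subset D'$. Let~$\lambda$ be the first Dirichlet eigenvalue of~$-\Delta$ in~$B$, and let~$\Phi$ be a corresponding eigenfunction, extended by zero. Take any non-negative $u_0\in C_0^\infty(B)$ that is not identically zero. Then $w(0)\ge u_0$ in~$D'$, so $w\ge0$ in~$D'$ for all times. Since $\Phi^2\in C^{1,1}$, the function $m(t)=(w(t),\Phi^2)$ satisfies
$$
m'=\int_Bw\bigl(2\nu|\nabla\Phi|^2-2\nu\lambda\Phi^2+2a\Phi\,\p_1\Phi\bigr)\dd x\ge-\Bigl(2\nu\lambda+\frac{\|u(t)\|^2}{2\nu}\Bigr)m.
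$$
If~$\|u(t)\|$ decays exponentially, it is square integrable, and so $\|u(t)\|\ge c\,m(t)\ge c'e^{-2\nu\lambda t}$ with $c'>0$. We can take $\alpha_*=2\nu\lambda$.

\smallskip
(ii) Let $u_0=\delta\sin\pi x$ and $m(t)=(u(t),\sin\pi x)$. Either assertion would provide a fixed~$T$ and, for all small $\delta>0$, a control of size~$O(\delta)$ with $u(T)=0$. By~\eqref{MP}, we would have $\|u\|=O(\delta)$ on $[0,T]$. Since~$\varphi$ is even,
$$
m'=-\nu\pi^2m+\tfrac\pi2(u^2,\cos\pi x).
$$
Hence $m(T)=\delta e^{-\nu\pi^2T}+O(\delta^2)\ne0$ for small~$\delta$, a contradiction.

\smallskip
(iii) Let $A'\equiv b$, and let~$\Phi$ be a sign-changing Dirichlet eigenfunction of the Laplacian in~$D$. Then $\Psi=e^{-b\cdot x/(2\nu)}\Phi$ satisfies $\nu\Delta\Psi+b\cdot\nabla\Psi=-\lambda\Psi$ for some~$\lambda$. There is a non-zero $\varphi\ge0$ in~$C_0^\infty(D)$ orthogonal to~$\Psi$. For this profile and any~$h$ and~$\xi$, we have $(u(t)-\hat u(t),\Psi)=e^{-\lambda t}(u_0-\hat u_0,\Psi)$. This never vanishes if $u_0-\hat u_0$ is a non-zero multiple of~$\Psi$.\qed

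\section{Appendix}

\subsection{Estimates for linear parabolic equations}
\label{ss-linear}
Let $|a|\le R$ and $0<t-s\le1$. Solutions of~\eqref{forward} and~\eqref{dual} satisfy the following inequalities, with constants depending only on $R$, $\nu$, and~$D$:
\begin{align}
\|w(t)\|&\le C\|w(s)\|+C\int_s^t(t-r)^{-1/2}\bigl(\|f(r)\|+\|g(r)\|\bigr)\dd r,\label{L-forward}\\
\|\psi(s)\|_{C^1}&\le C(t-s)^{-1/2}\|\psi(t)\|+C\int_s^t(r-s)^{-1/2}\|f(r)\|\,\dd r.\label{L-dual}
\end{align}
If $f=g=0$, we also have
\begin{gather}
\|w(t)\|_{L^1}\le\|w(s)\|_{L^1},\qquad\|\psi(s)\|\le\|\psi(t)\|,\label{L-contraction}\\
\|w(t)\|_{C^{1/2}}\le C(t-s)^{-1/4}\|w(s)\|,\label{L-holder}\\
\|w(t)\|\le C(t-s)^{-d/2}\|w(s)\|_{L^1},\qquad\|\psi(s)\|\le C(t-s)^{-d/2}\|\psi(t)\|_{L^1}.\label{L-ultra}
\end{gather}
Inequalities~\eqref{L-contraction} are the maximum principle and its dual form. The others follow from Duhamel's formula, the Gaussian bounds for the Dirichlet heat kernel and its derivatives, and the singular Gronwall inequality. For~\eqref{L-ultra}, one passes from~$L^1$ to~$L^\infty$ through finitely many spaces~$L^p$.

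Suppose in addition that~$a$ is $R$-regular and $f=0$. The bounds for Green's function in~\cite[Chapter~IV, Theorem~16.3]{LSU} give
\begin{equation}\label{L-schauder}
\|\psi(s)\|_{C^2}+\|\p_t\psi(s)\|\le C(t-s)^{-1}\|\psi(t)\|.
\end{equation}
Combining this with the interpolation inequality $\|v\|_{C^1}^2\le C\|v\|\,\|v\|_{C^2}$, we get
\begin{equation}\label{L-time}
\|\psi(s)-\psi(s')\|_{C^1}\le C(t-s)^{-1}(s-s')^{1/2}\|\psi(t)\|,\quad s'\le s<t.
\end{equation}

\subsection{Carleman's inequality}
The following result is due to Fursikov and Imanuvilov~\cite[Chapter~I]{FI}. The dependence on the length of the time interval can be found in~\cite[Lemma~1.3]{FG}.

\begin{proposition}\label{p-carleman}
Let~$\omega$ be a ball with $\overline\omega\subset D$. There are constants $c,C>0$ and a function $\rho\in C^2(\overline D)$, vanishing on~$\p D$ and satisfying $c\dist(x,\p D)\le\rho(x)\le\frac12$, with the following property. Let $0<\tau\le1$, $s\ge C/\tau$, and $\sigma(t)=s\tau^2/(4t(\tau-t))$. Then any $z\in C^2([0,\tau]\times\overline D)$ vanishing on~$\p D$ satisfies
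\begin{multline}\label{carleman}
\int_0^\tau\!\!\int_De^{-2\sigma(1-\rho)}\bigl(\sigma|\nabla z|^2+\sigma^3z^2\bigr)\\
\le C\int_0^\tau\!\!\int_De^{-2\sigma(1-\rho)}|\p_tz-\nu\Delta z|^2+C\int_0^\tau\!\!\int_\omega e^{-2\sigma(1-\rho)}\sigma^3z^2.
\end{multline}
\end{proposition}

In the usual notation, $\rho=(e^{\lambda\eta^0}-1)/(e^{2\lambda\|\eta^0\|}-1)$ with a fixed large~$\lambda$. Here~$\eta^0$ is positive in~$D$, vanishes on~$\p D$, and has no critical points in $\overline D\setminus\omega$.

By maximal $L^2$ regularity, density, and a cut-off in time, \eqref{carleman} extends to bounded functions $z\in L^2_{\rm loc}((0,\tau),H_0^1)$ with $\p_tz-\nu\Delta z\in L^2_{\rm loc}((0,\tau),L^2)$. The error due to the cut-off disappears in the limit because the weight vanishes to infinite order at $t=0$ and $t=\tau$. This is the form used in the proof of Proposition~\ref{p-observe}.

\addcontentsline{toc}{section}{Bibliography}
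\begin{thebibliography}{EMZ00}

\bibitem[CG09]{CG} J.-M.~Coron and S.~Guerrero, \emph{Null controllability of the $N$-dimensional Stokes system with $N-1$ scalar controls}, J. Differential Equations \textbf{246} (2009).

\bibitem[Cor07]{Cor} J.-M.~Coron, \emph{Some open problems on the control of nonlinear partial differential equations}, Contemp. Math. \textbf{446} (2007).

\bibitem[DL19]{DL} M.~Duprez and P.~Lissy, \emph{Bilinear local controllability to the trajectories of the Fokker--Planck equation with a localized control}, arXiv:1909.02831.

\bibitem[DR22]{DR} A.~Djurdjevac and T.~Rosati, \emph{Synchronisation for scalar conservation laws via Dirichlet boundary}, arXiv:2211.05814.

\bibitem[DS22]{DS} A.~Djurdjevac and A.~Shirikyan, \emph{Stabilisation of a viscous conservation law by a one-dimensional external force}, arXiv:2204.03427.

\bibitem[EMZ00]{EMZ} M.~Efendiev, A.~Miranville, and S.~Zelik, \emph{Exponential attractors for a nonlinear reaction-diffusion system in~$\R^3$}, C. R. Acad. Sci. Paris S\'er.~I \textbf{330} (2000).

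\bibitem[FG06]{FG} E.~Fern\'andez-Cara and S.~Guerrero, \emph{Global Carleman inequalities for parabolic systems and applications to controllability}, SIAM J. Control Optim. \textbf{45} (2006).

\bibitem[FI96]{FI} A.~V.~Fursikov and O.~Yu.~Imanuvilov, \emph{Controllability of Evolution Equations}, Seoul National University, 1996.

\bibitem[FR71]{FR} H.~O.~Fattorini and D.~L.~Russell, \emph{Exact controllability theorems for linear parabolic equations in one space dimension}, Arch. Rational Mech. Anal. \textbf{43} (1971).

\bibitem[HK99]{HK} B.~R.~Hunt and V.~Yu.~Kaloshin, \emph{Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces}, Nonlinearity \textbf{12} (1999).

\bibitem[HS95]{HS} A.~T.~Hill and E.~S\"uli, \emph{Dynamics of a nonlinear convection-diffusion equation in multidimensional bounded domains}, Proc. Roy. Soc. Edinburgh Sect.~A \textbf{125} (1995).

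\bibitem[HSY92]{HSY} B.~R.~Hunt, T.~Sauer, and J.~A.~Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. \textbf{27} (1992).

\bibitem[KNS20]{KNS} S.~Kuksin, V.~Nersesyan, and A.~Shirikyan, \emph{Exponential mixing for a class of dissipative PDEs with bounded degenerate noise}, Geom. Funct. Anal. \textbf{30} (2020).

\bibitem[LR95]{LR} G.~Lebeau and L.~Robbiano, \emph{Contr\^ole exact de l'\'equation de la chaleur}, Comm. Partial Differential Equations \textbf{20} (1995).

\bibitem[LSU68]{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, and N.~N.~Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem[LTT13]{LTT} Y.~Liu, T.~Takahashi, and M.~Tucsnak, \emph{Single input controllability of a simplified fluid-structure interaction model}, ESAIM Control Optim. Calc. Var. \textbf{19} (2013).

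\bibitem[Mar18]{Mar18} F.~Marbach, \emph{An obstruction to small time local null controllability for a viscous Burgers' equation}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018).

\bibitem[Mar26]{Mar26} F.~Marbach, \emph{Time-iteration methods for controllability}, arXiv:2602.19272.

\bibitem[Mrk92]{Markus} L.~Markus, \emph{Generic heat diffusion is scalar controllable}, Proc. Amer. Math. Soc. \textbf{114} (1992).

\bibitem[Nor86]{Nor} J.~Norris, \emph{Simplified Malliavin calculus}, S\'eminaire de Probabilit\'es~XX, Lecture Notes in Math. \textbf{1204}, Springer, 1986.

\bibitem[NT25]{NT} H.-M.~Nguyen and M.-N.~Tran, \emph{On the local null controllability of a viscous Burgers' system in finite time}, arXiv:2507.07442.

\bibitem[Shi17]{Shi} A.~Shirikyan, \emph{Global exponential stabilisation for the Burgers equation with localised control}, J. \'Ec. polytech. Math. \textbf{4} (2017).

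\end{thebibliography}
\end{document}
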